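# LINKING FORMS OF SUBMANIFOLDS AND THE KNOTS THAT CONTAIN A TANGLE

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Przytycki, Silver and Williams attached polynomials $\beta,\tau$ to a $3$-manifold $M$ with a free abelian cover, and showed that $\beta\tau$ divides the Alexander polynomial of a $3$-manifold containing $M$. We replace this necessary condition by a necessary and sufficient one. An invariant of $M$, its linking class, determines which localized Blanchfield forms occur for manifolds containing $M$. In particular, it determines the S-equivalence classes of the knots containing a given tangle.

For tangles without closed components, we also prove that $\beta\tau$ is the greatest persistent divisor and that $\beta$ divides $\bar\tau$. An example shows that the linking class is strictly stronger than the skein ideal of Conway polynomials.

## 1. Introduction.

Fix a $2n$-tangle $t$. What can the abelian invariants of a link be, if the link contains $t$? For $4$-tangles, D. Krebes [**Kr99**] found an integer that must divide the determinant. D. Ruberman [**Ru00**] deduced this from the homology of branched covers, and showed that the torsion in the first homology of a submanifold injects into that of an ambient rational homology sphere.

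J. Przytycki, D. Silver and S. Williams [**PSW05**] passed to free abelian covers. They defined invariants $\beta$ and $\tau$ of a $3$-manifold $M$, recalled in Section 2. Their Theorem 2.2 says that $\beta\tau$ divides $\Delta_0(H_1\tilde N)$ whenever $M\subset N$, the cover extends, and $\partial\tilde N$ has no compact component. They also showed that the Conway polynomial of a link containing $t$ lies in an ideal determined by $t$ (Corollary 5.9), and observed that $\beta$ divided $\bar\tau$ in all their examples with $\beta\neq0$ (Remark 3.5).

Since then, Alexander invariants of tangles have been made functorial [**CT05**], [**BCF15**]. Colorings have supplied further obstructions [**AERSS08**], [**KL19**], and embeddings in the unknot have been studied geometrically [**NS21**], [**Ta25**]. We know of no converse to the homological obstructions.

We prove one here. The Blanchfield form of $N$ pulls back to the whole of $H_1\tilde M$. Modulo forms with values in the field of fractions, the result does not depend on $N$, and we call it the *linking class* of $M$. Theorem 2.2 says that a homomorphism from $H_1\tilde M$ is induced by an embedding exactly when it respects this class. For tangles without closed components we obtain the following.

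- The linking class determines the S-equivalence classes of knots containing $t$ (Theorem 3.1). It therefore implies every obstruction that depends on the knot only through its S-equivalence class.
- The product $\beta\tau$ is the greatest common divisor of the Alexander polynomials of links containing $t$, and $\beta$ divides $\bar\tau$ (Corollary 3.3).
- Either $t$ has a nonconstant Alexander coloring that is constant on its ends, or $t$ embeds in a knot with Alexander polynomial $1$ (Corollary 3.5).

In the last section the linking class excludes a polynomial that both $\beta\tau$ and the skein ideal allow.

The converse is proved for nontrivial covers, with $M$ attached along a connected surface with boundary. For links and general $3$-manifolds it requires inverting finitely many elements $1-g$ of the group ring. For knots this loses nothing.

The pairing of a torsion class of $M$ with an arbitrary class already appears in [**Ru00**], and the linking class extends it. Our surgery methods go back to J. Levine [**Le65**]; see also [**GL01**] and [**Mo12**].

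## 2. The linking class of a submanifold.

Let $\Pi$ be free abelian with basis $x_1,\dots,x_d$. Put $\Lambda=\mathbb Z\Pi$, with field of fractions $Q$ and involution $\bar g=g^{-1}$. A star denotes conjugate transpose, and $\doteq$ denotes equality up to a unit. The order $\Delta_0(H)$ of a finitely generated module is nonzero exactly when $H$ is torsion. It is multiplicative in short exact sequences and commutes with localization.

Forms are Hermitian and conjugate-linear in the first variable. Let $S$ be a localization of $\Lambda$ preserved by the involution. A Hermitian matrix $C$ over $S$ with $\det C\ne0$ *presents* the form
$$b_C(u,v)=-u^*C^{-1}v\in Q/S$$
on $\operatorname{coker}C$.

Let $M$ be a compact, connected, oriented $3$-manifold, $F\subset\partial M$ a compact surface, and $\chi:\pi_1M\to\Pi$ an epimorphism. Tildes denote the associated covers. If $T$ is the torsion submodule of $H_1\tilde M$, the invariants of [**PSW05**] are
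$$\tau=\Delta_0(T),\qquad \beta=\Delta_0\bigl(H_1\tilde M/(T+\operatorname{im}H_1\tilde F)\bigr).$$

A *filling* of $M$ is a compact, connected, oriented $3$-manifold $N=M\cup_FM'$, together with an extension of $\chi$, such that $\Delta_N=\Delta_0(H_1\tilde N)$ is nonzero. We write $j:M\to N$ for the inclusion. Given $1$-cycles $a,a'$ in $\tilde N$ with disjoint projections, choose $f\neq0$ and a chain $c$ with $\partial c=fa'$. The equivariant linking number is
$$\operatorname{lk}_N(a,a')=f^{-1}\sum_{g\in\Pi}(ga\cdot c)\,g\in Q.$$
It is Hermitian, and modulo $\Lambda$ it gives the Blanchfield form $\mathrm{Bl}_N$ [**Bl57**].

**Definition 2.1.** Two $Q/S$-valued forms on an $S$-module are *equivalent* if their difference is the reduction of a $Q$-valued form. The *linking class* $\lambda(M)$ is the equivalence class of $j^*\mathrm{Bl}_N$, where $N$ is any filling. If $b$ is a $Q/S$-valued form on $H$, a homomorphism $\phi:S\otimes H_1\tilde M\to H$ is *compatible* if $\phi^*b$ represents $\lambda(M)$ over $S$.

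For the converse we assume that $d\ge1$ and that $F$ is connected with nonempty boundary. Fix a finite set $\mathcal G\subset\Pi-\{1\}$, and put
$$\omega=\prod_{g\in\mathcal G}(1-g)(1-g^{-1}),\qquad R=\Lambda[\omega^{-1}].$$
A filling is *admissible* if each component of $\partial F$ and of $\partial N$ carries a loop that $\chi$ sends into $\mathcal G$. From now on $H_iY$, without a tilde, means $R\otimes H_i\tilde Y$.

**Theorem 2.2.** (1) *The class $\lambda(M)$ does not depend on the filling. This holds over $\Lambda$, with no restriction on $d$ or $F$.*

(2) *Assume that $M$ has an admissible filling. Let $(H,b)$ be presented by a Hermitian matrix over $R$, and let $\phi:H_1M\to H$ be a homomorphism. There exist an admissible filling $N$ and an isometry $(H_1N,\mathrm{Bl}_N)\cong(H,b)$ carrying $j_*$ to $\phi$ if and only if $\phi$ is compatible.*

The proof uses four lemmas.

**Lemma 2.3.** *Let $N=M\cup M'$ be an admissible filling.*

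(1) *The modules $H_0$ and $H_2$ of $F,M,M',N$ vanish, and their modules $H_1$ have projective dimension at most $1$. The following sequence is exact:*
$$0\to H_1F\to H_1M\oplus H_1M'\to H_1N\to0.$$

(2) *The form $\mathrm{Bl}_N$ is nonsingular over $R$, the kernel of $j_*$ is torsion-free, and $H_1(M,F)\cong\overline{\operatorname{Ext}^1(H_1M,R)}$.*

(3) *There is an admissible filling for which $\tilde M'$ is connected and the Blanchfield form is presented by a matrix over $R$.*

**Proof.** A connected space carrying a loop sent into $\mathcal G$ has $H_0=0$. If it is a circle, annulus or torus, it is acyclic.

The Euler characteristic of $N$ equals the rank of $H_2N$. It is also half that of $\partial N$, which contains no sphere. So it is zero, and $\partial N$ consists of tori. Hence $\partial N$, $\partial N\cap M$ and $\partial N\cap M'$ are acyclic. As $N$ collapses to a $2$-complex, $H_2N$ is torsion-free, and thus zero. The Mayer–Vietoris sequence now gives $H_2M=H_2M'=0$ and the sequence in (1). For each of the four spaces, the cellular chains of a spine give a resolution
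$$0\to C_2\to Z_1\to H_1\to0,$$
where $Z_1$ is stably free because $C_1\to C_0$ is onto. This proves (1). It also shows that $H_1N$ has a square presentation matrix.

By these resolutions, $H^1$ and $H^2$ are the conjugates of $\operatorname{Hom}(H_1,R)$ and $\operatorname{Ext}^1(H_1,R)$. Statement (2) then follows from the duality isomorphisms
$$H_1N\cong H^2N,\qquad \ker j_*\cong H_2(M',F)\cong H^1M',\qquad H_1(M,F)\cong H^2M.$$

For (3), note that gluing along an acyclic annulus takes the orthogonal sum of Blanchfield forms. Glue copies of the acyclic manifold $T^2\times I$ along essential annuli in $\partial N\cap M'$, sending the new loops to $x_1,\dots,x_d$. This makes $\tilde M'$ connected. Then glue on a copy of $-N$ in the same way. The form becomes $\mathrm{Bl}_N\oplus-\mathrm{Bl}_N$.

For $g\in\mathcal G$, this form vanishes on each of the submodules $\{(a,a)\}$ and $\{(a,ga)\}$. They are complementary because $1-g$ is a unit, so each is the dual of the other. If $P_0$ is a square presentation matrix of $H_1N$, the form is therefore presented by $\begin{pmatrix}0&P_0\\P_0^*&0\end{pmatrix}$. ∎

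By a *surgery link* in a filling $N_0=M\cup M'$ we mean a framed link $J$ in the interior of $M'$ whose components lie in $\ker\chi$, with chosen lifts $J_1,\dots,J_k$. Its *equivariant matrix* is $\Gamma=(\operatorname{lk}(J_i,J_l^+))$, where $J_l^+$ is the framing curve. We write $\operatorname{lk}(J,a)$ for the column with entries $\operatorname{lk}(J_i,a)$, and we abbreviate
$$A[B,E]=\begin{pmatrix}A&B\\B^*&E\end{pmatrix}.$$
The next lemma collects standard facts in the form that we need.

**Lemma 2.4.** *Let $X$ be the exterior of a surgery link $J\subset N_0$, and let $N$ be the result of surgery.*

(1) *If $\det\Gamma\neq0$, then $N$ is a filling and $\Delta_N\doteq\Delta_{N_0}\det\Gamma$.*

(2) *Let $S$ be $\Lambda$ or $R$. Assume that $A$ presents $\mathrm{Bl}_{N_0}$ over $S$, and that the columns of $B$ represent the $J_i$. Then*
$$S\otimes H_1\tilde X\cong\operatorname{coker}\begin{pmatrix}A\\B^*\end{pmatrix}.$$
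*A cycle $a$, represented by $w$ in $\operatorname{coker}A$, has coordinates*
$$\bigl(w,\ \operatorname{lk}(J,a)+B^*A^{-1}w\bigr).\tag{2.1}$$
*If $\det\Gamma\ne0$, then $A[B,\Gamma+B^*A^{-1}B]$ presents $\mathrm{Bl}_N$ in these coordinates.*

(3) *Assume that $\tilde M'$ is connected. Any classes $\gamma_1,\dots,\gamma_k\in H_1\tilde M'$, together with any Hermitian matrix over $Q$ congruent to $(\mathrm{Bl}_{N_0}(\gamma_i,\gamma_l))$ modulo $\Lambda$, are realized by a surgery link.*

**Proof.** (1) The kernel of the surjection $H_1\tilde X\to H_1\tilde N_0$ is generated by meridians $\mu_i$. They are independent, since $\operatorname{lk}(J_i,\mu_l)=\delta_{il}$. If $f\ne0$ annihilates $H_1\tilde N_0$, then $fJ_l^+=\sum_if\Gamma_{il}\mu_i$. Computing the order of $H_1\tilde X/\langle fJ_1^+,\dots,fJ_k^+\rangle$ in two ways gives $\Delta_{N_0}\det(f\Gamma)\doteq\Delta_Nf^k$.

(2) The second entry of (2.1) lies in $S^k$, and adding $Au$ to $w$ adds $B^*u$ to it. So (2.1) defines a map between two extensions of $\operatorname{coker}A$ by $S^k$. It is the identity at both ends, hence an isomorphism. The coordinates of the $J_l^+$ are the last $k$ columns of the stated matrix, which therefore presents $S\otimes H_1\tilde N$.

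For a cycle $a'$ put $c=\Gamma^{-1}\operatorname{lk}(J,a')$. Then $a'-\sum c_lJ_l^+$ bounds over $Q$ in $\tilde X$, and each $J_l^+$ bounds a disk in a new solid torus. Hence
$$\operatorname{lk}_N(a,a')=\operatorname{lk}_{N_0}(a,a')-\operatorname{lk}(J,a)^*\,\Gamma^{-1}\operatorname{lk}(J,a').$$
By the formula for the inverse of a block matrix, this is the asserted form.

(3) Represent the classes by loops whose projections form a link. Passing a finger of one component through another, or through itself, along a suitable arc adds any chosen $\pm(ge_{il}+g^{-1}e_{li})$ to the equivariant matrix. Here the $e_{il}$ are the matrix units. Twisting a framing adds $\pm e_{ii}$. These matrices generate the additive group of Hermitian matrices over $\Lambda$. ∎

**Lemma 2.5.** *Let $N_0=M\cup M'$ be admissible, and let $X$ be the exterior of a surgery link whose lifts generate $H_1M'$. Every compatible $\phi:H_1M\to(H,b)$ extends to a map $\psi:H_1X\to H$ such that $\psi^*b$ is equivalent to the pullback of $\mathrm{Bl}_{N_0}$. If the lifts form a basis, then $H_1M\cong H_1X$.*

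**Proof.** Put $M''=M'\cap X$. Since $\partial N_0\cap M'$ is acyclic, excision and duality give
$$H_i(X,M)\cong H_i(M'',F)\cong H^{3-i}(M',J).$$
The only possibly nonzero homology modules of $(M',J)$ are $H_1\cong H_0J=R^k$ and $H_2\cong\ker(R^k\to H_1M')$. The latter is projective by Lemma 2.3 (1), and it is zero when the lifts form a basis. So cohomology is dual to homology. Thus $H_2(X,M)$ has rank $k$, while $H_1(X,M)$ is projective, and is zero in the case of a basis.

Consider the exact sequence
$$0\to H_2X\to H_2(X,M)\to H_1M\to H_1X\to H_1(X,M)\to0.$$
The Euler characteristic of $X$ is zero and $H_1X$ has rank $k$, so $H_2X$ has rank $k$. The kernel of $H_1M\to H_1X$ is therefore torsion. It lies in the torsion-free module $\ker j_*$, so it vanishes. Since $H_0F=0$, the map $H_1M''\to H_1(X,M)$ is onto. A section of this map gives
$$H_1X=H_1M\oplus\mathcal P,$$
where $\mathcal P$ is projective and its inclusion factors through $H_1M''$.

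Put $\psi=\phi\oplus0$, and let $\delta$ be $\psi^*b$ minus the pullback of $\mathrm{Bl}_{N_0}$. We lift $\delta$ to a sesquilinear $Q$-valued pairing $\theta'$, one block at a time.

- On $H_1M\times H_1M$, a lift exists by compatibility.
- On $\mathcal P\times\mathcal P$, a lift exists by projectivity.
- On the mixed blocks, use $-\operatorname{lk}_{N_0}$. It is well defined on $H_1M\times H_1M''$ because $M$ and $M''$ have disjoint interiors.

For $g\in\mathcal G$, the element $s=(1-g)^{-1}$ satisfies $s+\bar s=1$. Hence
$$\theta(u,v)=s\,\theta'(u,v)+\bar s\,\overline{\theta'(v,u)}\tag{2.2}$$
is a Hermitian lift of $\delta$. ∎

The last lemma is a stabilization argument, in the spirit of those used to compare two presentations of one linking form [**Wa72**].

**Lemma 2.6.** *Let $S$ be $\Lambda$ or $R$. Let $A$ and $C$ be Hermitian matrices over $S$ with nonzero determinants, where $A$ has size $m$. Let $B$ be an $m\times k$ matrix, and put $D=\begin{pmatrix}A\\B^*\end{pmatrix}$ and $\pi=(I_m\ \ 0)$. Assume that $\psi:\operatorname{coker}D\to\operatorname{coker}C$ is such that $\psi^*b_C$ is equivalent to the pullback of $b_A$ by $\pi$. Then there are matrices $P$ and $E=E^*$ over $S$, and an isometry $b_C\cong b_{A[BP,E]}$ that carries $\psi$ to the map induced by $I_m\oplus P^*$.*

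**Proof.** Represent $\psi$ by a matrix $\Phi$, so that $\Phi D=CZ$ for some $Z$. The hypothesis says that
$$\Phi^*C^{-1}\Phi-\pi^*A^{-1}\pi=\Theta+W,$$
where $\Theta$ is Hermitian over $Q$, $\Theta D=0$, and $W$ has entries in $S$. Then $W$ is Hermitian too. Multiplying on the left by $D^*$ gives $Z^*\Phi-\pi=D^*W$. Set
$$C_1=C\oplus\begin{pmatrix}-W&I\\I&0\end{pmatrix}\oplus I_m,\qquad Z_1=\begin{pmatrix}Z\\D\\0\\0\end{pmatrix},\qquad\Phi_1=\begin{pmatrix}\Phi\\-W\\I\\0\end{pmatrix}.$$
The blocks added to $C$ are invertible. So $C_1$ presents $b_C$, and $\Phi_1$ represents $\psi$. Moreover
$$C_1Z_1=\Phi_1D,\qquad Z_1^*\Phi_1=\pi.$$

Write $\Phi_1=(V\ \ Y)$, where $V$ has $m$ columns. Then $V^*Z_1=I$, so $\ker V^*$ is a complement of $\operatorname{im}Z_1\cong S^m$. This kernel is the sum of the last block $S^m$ and a complement of $\operatorname{im}Z_1$ in the first three blocks. It is therefore free. Let the columns of $Z_2$ be a basis of it.

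The matrix $U=(Z_1\ \ Z_2)$ is invertible. With $P=Y^*Z_2$ we have $U^*\Phi_1=I_m\oplus P^*$. The first $m$ columns of the Hermitian matrix $U^*C_1U$ are
$$U^*\Phi_1D=\begin{pmatrix}A\\P^*B^*\end{pmatrix}.$$
Thus $U^*C_1U=A[BP,E]$ for some $E$, and $U^*$ induces the required isometry. ∎

**Proof of Theorem 2.2.** (1) Let $N,N'$ be fillings. For cycles $a,a'$ in $\tilde M$ with disjoint projections, consider $\operatorname{lk}_N(a,a')-\operatorname{lk}_{N'}(a,a')$. If either cycle bounds in $\tilde M$, one chain computes both terms, and the difference is zero. By general position, the difference defines a $Q$-valued form on $H_1\tilde M$. It lifts the difference of the two pulled-back Blanchfield forms.

(2) Necessity follows from (1). For sufficiency, let $b=b_C$. Take $N_0=M\cup M'$ as in Lemma 2.3 (3), with form $b_A$. Choose a surgery link $J$ whose lifts generate $H_1M'$, and let the columns of $B$ represent them. Lemmas 2.4 (2), 2.5 and 2.6 provide matrices $P$ and $E$. Put
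$$\gamma_l=\sum_iP_{il}[J_i],\qquad\Gamma=E-(BP)^*A^{-1}BP.\tag{2.3}$$
Then $\det\Gamma=\det A[BP,E]/\det A$ is nonzero, and $\Gamma_{il}\equiv\mathrm{Bl}_{N_0}(\gamma_i,\gamma_l)$ modulo $R$.

For a unit $u$ of $R$, replacing $(P,E)$ by $(uP,u\bar uE)$ preserves the conclusion of Lemma 2.6. Taking $u$ to be a high power of $\omega$, we arrange that $P$ has entries in $\Lambda$ and that the congruences hold modulo $\Lambda$.

By Lemma 2.4 (3), some surgery link $J'$ realizes the data (2.3). Surgery on $J'$ gives an admissible filling $N$, whose form is presented by $A[BP,E]$. For a cycle $a$ in $\tilde M$ we have $\operatorname{lk}(J',a)=P^*\operatorname{lk}(J,a)$. By (2.1), $j_*$ is the restriction of the map induced by $I_m\oplus P^*$, and so it corresponds to $\phi$. ∎

We turn to the relation with $\beta$ and $\tau$.

**Theorem 2.7.** *Assume that $M$ has an admissible filling. The following statements hold in $R$.*

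(1) *$\tau\doteq\bar\beta\sigma$ for some $\sigma$ with $\sigma\doteq\bar\sigma$.*

(2) *If $N$ is admissible and $L$ is the image of $H_1M'$ in $H_1N$, then*
$$\Delta_N\doteq\beta\tau\,\Delta_0\bigl(L/(L\cap L^\perp)\bigr).$$

(3) *$\beta\tau$ is the greatest common divisor of the $\Delta_N$, taken over all admissible fillings.*

**Proof.** Fix a prime $p$ of $R$, and invert all elements prime to $p\bar p$. This gives a principal ideal domain with involution, over which it suffices to prove (1) and (2). Put $G=H_1N$. Since $\mathrm{Bl}_N$ is nonsingular, every submodule $Y\subset G$ satisfies $\Delta_0(Y^\perp)\doteq\overline{\Delta_0(G/Y)}$ and $Y^{\perp\perp}=Y$.

By Lemma 2.3, $T$ injects into $G$, and
$$G/L\cong H_1M/\operatorname{im}H_1F\cong H_1(M,F)$$
has order $\bar\tau$. A multiple of a torsion cycle bounds in $\tilde M$, so $T\subset L^\perp$. Both have order $\tau$, so $T=L^\perp$ and $L=T^\perp$.

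Put $T_0=T\cap L=(T+L)^\perp$. Since $G/(T+L)$ has order $\beta$, the module $T_0$ has order $\bar\beta$. The quotient $T/T_0$ carries a nonsingular form, so its order $\sigma$ satisfies $\sigma\doteq\bar\sigma$. This proves (1). The filtration $0\subset T\subset T+L\subset G$ gives (2).

For (3), choose an admissible filling with $\tilde M'$ connected that minimizes the exponent of $p$ in $\Delta_N$. Suppose that this exponent exceeds the one in $\beta\tau$. By (2), some value $c=\mathrm{Bl}_N(v,w)$ with $v,w\in H_1\tilde M'$ has a pole at $p$.

If $\mathrm{Bl}_N(u,u)$ has a pole at $p$ for some $u\in H_1\tilde M'$, take a surgery knot representing $u$. Otherwise, expanding $\mathrm{Bl}_N(v+w,v+w)$ shows that $c+\bar c$ has no pole at $p$, so $\bar c$ has one. In that case take a two-component surgery link representing $v$ and $w$. In both cases $\det\Gamma$ has a pole at $p$, whatever representatives and framings are chosen. Lemma 2.4 (1) then contradicts minimality. ∎

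## 3. Consequences for tangles.

Let $t$ be an oriented $2n$-tangle, $n\ge1$, whose components are colored by $1,\dots,d$, with every color used. Take $M$ to be its exterior and $F$ the punctured boundary sphere. Let $\chi$ send meridians of color $i$ to $x_i$, and put $\mathcal G=\{x_1,\dots,x_d\}$. We write $\lambda(t)$ for $\lambda(M)$.

A *closure* of $t$ is any oriented link in $S^3$, colored by $1,\dots,d$, that contains $t$ with its colors and orientations. The exterior of a colored link $\ell$ is denoted by $N_\ell$, and $\Delta_\ell=\Delta_0(H_1\tilde N_\ell)$. The exterior of a closure is an admissible filling exactly when $\Delta_\ell\neq0$. We call the complement of the ball containing $t$ the *outer ball*.

We use three known results.

- If $\Delta_\ell\ne0$, the Blanchfield form of $\ell$ over $R$ is presented by a Hermitian matrix [**CFT18**, Theorem 1.2].
- For a knot, $1-x$ acts invertibly on the Alexander module, and the form is presented over $\Lambda$. The latter follows from Lemma 2.4 (2), applied to a surgery description starting from the unknot [**Le65**].
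- Two knots are S-equivalent if and only if their Blanchfield forms are isometric [**Tr73**].

**Theorem 3.1.** (1) *Assume that $\beta\neq0$, and let $\ell$ be a $d$-colored link with $\Delta_\ell\ne0$. Some closure of $t$ has the same Blanchfield form over $R$ as $\ell$ if and only if there is a compatible homomorphism $H_1M\to H_1N_\ell$.*

(2) *Assume that $d=1$ and that $t$ has no closed components, and let $K$ be a knot. Then $t$ embeds in a knot S-equivalent to $K$ if and only if there is a compatible homomorphism $H_1M\to H_1N_K$.*

The closure in (1) may have more components than $\ell$. To prove the theorem we must keep the surgery inside $S^3$. Surgery on a trivial link in the outer ball with framings $\pm1$ returns a ball. It therefore turns a closure into another closure with the same number of components.

**Lemma 3.2.** (1) *Every surgery link in the exterior of a closure is homotopic in $M'$ to a trivial link in the outer ball.*

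(2) *Assume also that every color occurs in the outer ball, and that the ordinary linking matrix of the surgery link is diagonal. Then the homotopy can be chosen to preserve both the ordinary and the equivariant matrix.*

(3) *If $\beta\ne0$, some closure has nonzero Alexander polynomial.*

**Proof.** A link in a ball can be made trivial by crossing changes along disjoint arcs. By general position the arcs miss the closure, which proves (1).

Each crossing change adds some $\pm(ge_{il}+g^{-1}e_{li})$ to the equivariant matrix, and $\pm(e_{il}+e_{li})$ to the ordinary one. Moving its arc across a strand of color $h$ multiplies $g$ by $x_h^{\pm1}$, and does not affect the resulting link type in the ball. So we may assume that $g=1$ for every arc. The two matrices then change by the same integer matrix. This matrix is diagonal, since the linking numbers are zero before and after. Twisting the framings cancels it, which proves (2).

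For (3), let $N$ be the exterior of any closure. Since $\beta\neq0$, the map $H_1F\to H_1M$ is onto over $Q$, and hence so is $H_1M'\to H_1N$. If $H_1N$ has positive rank, some surgery knot $J$ represents a nontorsion class. By (1), we may take it to be unknotted with framing $1$. Duality gives a $2$-cycle having nonzero equivariant intersection with $J$, so the meridian of $J$ is torsion in the exterior. Surgery therefore lowers the rank. Repeat until the rank is zero. ∎

**Proof of Theorem 3.1.** Necessity follows from Theorem 2.2 (1).

(1) Start with a closure given by Lemma 3.2 (3). Connected sum with a Hopf link in the outer ball glues an acyclic $T^2\times I$ to the exterior along an annulus. This changes neither the homology over $R$ nor the equivariant linking numbers. So we may assume that every color occurs in the outer ball. Use this closure as $N_0$ in the proof of Theorem 2.2, and obtain the link $J'$. By Lemma 3.2 (2), it suffices to make its ordinary linking matrix the identity.

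Join each component of $J'$ by an arc to its own small meridian of color $1$, and thicken the resulting graphs to disjoint handlebodies. In each handlebody, replace the component by a commutator of the two cores. The new curve is null-homologous in the handlebody, and a suitable lift is homologous to $(1-x_1)J'_l$ in the preimage of the handlebody. Thus the ordinary linking numbers vanish. The classes and the off-diagonal equivariant entries are those of (2.3) for $(uP,u\bar uE)$, where $u=1-x_1$. Correct the diagonal entries by self-crossing changes and twists, as in Lemma 2.4 (3).

It remains to change the ordinary framings while fixing the equivariant data. Add a Hopf summand in a small ball that misses the surgery link, giving the new component the color of the strand it encircles. On the middle torus of its $T^2\times I$, take a curve $c$ representing the difference of the two meridians, framed by the torus. Its ordinary framing is $\pm1$, with either sign available through the choice of Hopf link. Since the torus is acyclic, a lift of $c$ bounds over $R$ in the preimage of the torus. So $c$ is zero in $H_1M'$, and its equivariant linking numbers with its framing curve and with all cycles off the torus vanish. Band-summing a component with $c$ therefore changes its ordinary framing by $\pm1$ and preserves the data over $R$. Repeating this makes every framing $1$.

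(2) Let $N_0$ be the exterior of a knot containing $t$. Choose matrices $A$ and $C$ over $\Lambda$ presenting the forms of $N_0$ and $K$, and choose $J$, $X$ and $B$ as before, with $B$ over $\Lambda$. Since $H_1N_K=H_1\tilde N_K$, Lemma 2.5 gives a map $\psi:H_1\tilde X\to\operatorname{coker}C$.

Let $\delta$ be $\psi^*b_C$ minus the pullback of $b_A$, now with values in $Q/\Lambda$. We have a $Q$-valued form $\theta$ that agrees with $\delta$ modulo $R$. By finite generation, some power $(1-x)^r$ annihilates $\theta-\delta$ in $Q/\Lambda$. Put $f=\pm\det A\det C$, with the sign chosen so that $f(1)=1$. Then $f=\bar f$, $f\delta=0$, and $1-x$ divides $1-f$. Hence $(1-f)^r\theta$ is a Hermitian lift of $\delta$ modulo $\Lambda$.

Lemma 2.6 now applies over $\Lambda$. The matrix $\Gamma$ of (2.3) has common denominator $\det A$, and $\det\Gamma\doteq\det C/\det A$. So $\Gamma(1)$ is a symmetric unimodular integer matrix. Replace $E$ by $E\oplus(1)\oplus(-1)$, adding two zero columns to $P$. Then $\Gamma(1)$ is odd and indefinite, so it is congruent over $\mathbb Z$ to a diagonal matrix with entries $\pm1$. Apply this change of basis to $P$ and $E$.

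Realize (2.3) by Lemma 2.4 (3). The ordinary linking matrix is $\Gamma(1)$, as one sees by projecting chains bounded by the cycles $fJ'^+_l$. By Lemma 3.2 (2), the link can be taken to be trivial. Surgery gives a knot that contains $t$ and has Blanchfield form $b_C$. ∎

**Corollary 3.3.** *If $\beta\neq0$, then $\beta$ divides $\bar\tau$ up to powers of the $1-x_i$. If $t$ has no closed components, then the following hold in $\Lambda$.*

(1) *$\tau\doteq\bar\beta\sigma$ with $\sigma\doteq\bar\sigma$. In particular, $\beta$ divides $\bar\tau$.*

(2) *$\beta\tau$ is the greatest common divisor of the Alexander polynomials of the $d$-component closures of $t$.*

**Proof.** The first statement follows from Lemma 3.2 (3) and Theorem 2.7.

If $t$ has no closed components, it has a closure $\ell$ with one component of each color and all linking numbers equal to $1$. We claim that no $1-x_i$ divides $\Delta_\ell$. For $d=1$ this holds because $\Delta_\ell(1)=\pm1$. For $d>1$, the Torres formula [**To53**] expresses $\Delta_\ell|_{x_i=1}$ as a nonzero multiple of the polynomial of the sublink omitting color $i$, and the claim follows by induction.

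By [**PSW05**, Theorem 2.2], $\beta\tau$ divides the polynomial of every closure. So it is prime to $\omega$, and (1) follows from Theorem 2.7 (1). For (2), the link $\ell$ takes care of the primes $1-x_i$. For any other prime, minimize over $d$-component closures in the proof of Theorem 2.7 (3). That proof allows any representatives and framings, so by Lemma 3.2 (1) we may use trivial links with framing $1$. ∎

**Remark 3.4.** Corollary 3.3 proves the divisibility observed in [**PSW05**, Remark 3.5]. The exception for closed components is necessary. Take a trivial $4$-tangle with colors $1,2$, and encircle the first strand by a ring of color $3$. The Alexander–Fox module, that is, the first homology of $\tilde M$ relative to a fiber, is
$$\langle a,b,c\mid(1-x_3)a=(1-x_1)c\rangle.$$
It is torsion-free, so $\tau=1$. Killing $a$ and $b$ gives $H_1(\tilde M,\tilde F)=\Lambda/(1-x_1)$, while $H_0\tilde F$ has order $1$. Hence $\beta\doteq1-x_1$.

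An *Alexander coloring* of a diagram consists of a finite field, an element $\xi\neq0,1$ of it, and a labeling of the arcs by field elements. The labels satisfy $c=\xi a+(1-\xi)b$ at each crossing, where $b$ is the overarc and $a,c$ are the arcs on its right and left.

**Corollary 3.5.** *Let $t$ be an oriented $2n$-tangle without closed components, and take $d=1$. The following are equivalent.*

(i) *$t$ embeds in a knot with Alexander polynomial $1$.*

(ii) *$\lambda(t)=0$ over $R$.*

(iii) *Every Alexander coloring of $t$ that is constant on the $2n$ ends is constant.*

**Proof.** Theorem 3.1 (2), with $K$ the unknot, shows that (i) and (ii) are equivalent.

The module $H_1(M,F)$ is generated by the arcs, subject to the crossing relations and the vanishing of the end arcs. It is nonzero exactly when it maps onto some residue field of $R$, and these fields are finite. Since constant colorings can be subtracted, (iii) says that $H_1(M,F)=0$.

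This module is a quotient of $H_1N$ for every admissible filling, so (i) implies (iii). If it vanishes, then $\operatorname{Ext}^1(H_1M,R)=0$ by Lemma 2.3. As $H_1M$ has projective dimension at most $1$, it is projective. So $j^*\mathrm{Bl}_N$ lifts to $Q$, and (2.2) makes the lift Hermitian. This gives (ii). ∎

## 4. Comparison with skein theory.

Let $d=1$, and write $\nabla_\ell(z)$ for the Conway polynomial, with $z^2=x-2+x^{-1}$. By [**PSW05**, Corollary 5.9], the Conway polynomials of all closures of $t$ lie in an ideal of $\mathbb Z[z^{\pm1}]$ generated by finitely many of them. For a $4$-tangle whose ends alternate in orientation, the generators come from the numerator and denominator closures $n(t)$ and $d(t)$.

For the polynomial $1$, membership in this ideal is also sufficient. Indeed, a coloring that violates Corollary 3.5 (iii) extends to every closure. All the Alexander polynomials then vanish at $\xi$, and the ideal is proper. For other polynomials membership is not sufficient, as we now show. The obstruction is a norm condition. Conditions of this kind also arise in the study of crossing changes [**Kw12**].

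**Example 4.1.** Let $t$ be the sum of the rational tangles $2/3$ and $-2/5$, oriented as in the knot $d(t)$. Put
$$f=1-z^2+3z^4+z^6.$$
We claim that *$f$ lies in the skein ideal of $t$, but no knot with Conway polynomial $f$ contains $t$.* Knots with this polynomial exist, since $f$ is even and $f(0)=1$.

*The skein ideal.* Put $p=1+z^2$ and $q=1-z^2$. The denominator closures of the two summands are a trefoil and the figure-eight knot, and their numerator closures are Hopf links. Conway's formulas for a tangle sum [**Co70**] give $\nabla_{d(t)}=pq$ and $\nabla_{n(t)}=\pm zp\pm zq$. Since $n(t)$ has determinant $|2\cdot5-2\cdot3|=4$, we have $\nabla_{n(t)}=\pm2z$. So $\beta\tau=1$, and the ideal is $(2,1-z^4)$. It contains
$$f=(1-z^2)(1-z^4)+4z^4.$$

*The linking class.* Localize $R$ at the maximal ideal $\mathfrak m=(p,q)=(2,p)$. The residue field is $\mathbb F_4$, and the associated graded ring is $\mathbb F_4[p,q]$.

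Let $N_0$ be the exterior of $d(t)$. The trefoil and the figure-eight knot have unknotting number one, so $A=\operatorname{diag}(\pm p,\pm q)$ presents its form. A circle $J$ around the two outer strands gives a basis of $H_1M'$. Let $B=(b_1,b_2)^T$ represent it.

Surgery on $J$ with framing $1$ inserts a full twist. By the skein relation, the new knot has Conway polynomial $pq\pm2z^2$, which is $p+q$ modulo $\mathfrak m^2$. By Lemma 2.4 (2), this polynomial is also, up to a unit, congruent to $qb_1\bar b_1+pb_2\bar b_2$ modulo $\mathfrak m^2$. Hence $b_1$ and $b_2$ are units of $R_{\mathfrak m}$.

By Lemmas 2.4 and 2.5, $H_1M=\operatorname{coker}\begin{pmatrix}A\\B^*\end{pmatrix}$. Rescaling the first two generators gives elements $v_1,v_2$ with $pv_1=qv_2$, on which $\lambda(t)$ is represented by
$$(\lambda_{il})=\operatorname{diag}(\epsilon_1/p,\ \epsilon_2/q),\qquad \epsilon_i=\pm(b_i\bar b_i)^{-1}\equiv1\pmod{\mathfrak m}.$$

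*A consequence of compatibility.* Suppose that $\phi$ is a compatible map to a form $b_C$ with $\det C=\pm f$. Let $\theta$ be a $Q$-valued form lifting the difference between $\phi^*b_C$ and the representative above. Consider the form $c(h,h')=-fh^*C^{-1}h'$ on column vectors over $R_{\mathfrak m}$. Its matrix is $\pm\operatorname{adj}C$.

Let $h_i$ represent $\phi(v_i)$. The elements $c_{il}=f\cdot(\lambda_{il}+\theta(v_i,v_l))$ lie in $R_{\mathfrak m}$ and are congruent to $c(h_i,h_l)$ modulo $f$. The relation $pv_1=qv_2$ gives
$$pc_{11}-qc_{12}=\epsilon_1f,\qquad qc_{22}-pc_{12}=\epsilon_2f.$$
Now
$$f=p^3-4p+4\equiv p^2+q^2\pmod{\mathfrak m^3}.\tag{4.1}$$
Comparing linear terms in $\mathbb F_4[p,q]$ shows that the $c_{il}$ lie in $\mathfrak m$. Comparing quadratic terms gives $c_{12}\equiv p+q$, and then $c_{11}\equiv p+q=2$, modulo $\mathfrak m^2$.

*The contradiction.* By its Newton polygon, the cubic $p^3-4p+4$ defines a totally ramified extension of $\mathbb Q_2$. Its normalized valuation $\nu$ has $\nu(p)=2$ and $\nu(2)=3$. Adjoining a root $x$ of $x^2-(p+1)x+1$ gives an unramified quadratic extension. We obtain a map from $R_{\mathfrak m}$ to this field that kills $f$ and carries the involution to conjugation. No element of $R_{\mathfrak m}$ has valuation $1$, and those of valuation at least $3$ form the ideal $(2,p^2)$. We have shown that $\nu(c(h_1,h_1))=3$.

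Over this field $C$ is singular, so $\operatorname{adj}C$ has rank at most one. Therefore
$$c(h,h)\,c(h_1,h_1)=c(h,h_1)\,\overline{c(h,h_1)}.$$
So each $\nu(c(h,h))$ is odd or infinite, and hence at least $3$. Since $x-x^{-1}$ is a unit, polarization with $h+h'$ and $h+xh'$ gives the same bound for all values of $c$. Thus every entry of $\operatorname{adj}C$ lies in $(2,p^2)$.

Finally, $R_{\mathfrak m}/(2)$ is a discrete valuation ring with uniformizer $p$. Over it $C$ has determinant $p^3$, and its adjugate is divisible by $p^2$. Its nontrivial elementary divisors must then be $p,p,p$. So $C$ has corank $3$ modulo $\mathfrak m$, which forces $f\in\mathfrak m^3$. This contradicts (4.1).

Hence there is no compatible map, and the claim follows from Theorem 3.1.
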